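\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{DE attractors fill $\Omega(f)$ only on\\ rational homology spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Pan, Wang and Yao proved that if the non-wandering set of a
diffeomorphism of a closed oriented $n$-manifold is a finite union of
oriented attractors and repellers derived from expanding maps, then the
manifold is a rational homology sphere and these sets have type
$(n-2,2)$. We give a short proof, which uses no structure theory of
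expanding maps and no orientation of the attractors.

For oriented attractors, a linking number then shows that $n=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results, background and plan of the proof}

Among the basic sets that Smale listed in \cite{Sm} are the attractors
derived from expanding maps, or DE attractors. The first example is the
solenoid cut out by a solid torus wrapped several times inside itself.
In the spirit of Morse theory, one asks which closed manifolds $M$ carry
a diffeomorphism $f$ whose non-wandering set $\Omega(f)$ is made of DE
attractors and repellers alone. The question is tied to Smale's problem
of whether $\Omega(f)=M$ for every Anosov diffeomorphism. As explained
in \cite{DPWY}, an attractor and a repeller of type $(k,k)$ in suitable
position would give a counterexample, modelled on the flow of Franks and
Williams \cite{FW}.

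Ding, Pan, Wang and Yao proved the following theorem for oriented
attractors \cite[Theorem 1.1]{DPWY}. Our purpose is to give a simpler
proof. It does not need that restriction.

\begin{theorem}\label{main}
Let $f$ be a diffeomorphism of a closed orientable $n$-manifold $M$ such
that $\Omega(f)$ is a finite union of DE attractors and repellers. Then

(a) $M$ is a rational homology sphere;

(b) each of these attractors and repellers has type $(n-2,2)$.
\end{theorem}

Examples exist in dimension three. Jiang, Ni and Wang
\cite[Theorem 2]{JNW} showed that a closed orientable $3$-manifold has a
diffeomorphism whose non-wandering set is a finite union of Smale
solenoids exactly when it is a lens space $L(p,q)$ with $p\ne0$. Ding,
Wang and Yao \cite[\S4]{DWY} treated dimension four and attractors over
tori, and conjectured that there are no examples with $n>4$. The list of
possible dimensions is also asked for in \cite[Question 1.3]{DPWY}. A
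short supplement to our proof settles this for oriented attractors.

\begin{theorem}\label{three}
If the attractors and repellers in Theorem \ref{main} are oriented, then
$n=3$.
\end{theorem}

Like \cite{DPWY}, we need to know how an expanding map acts on homology.
The next statement is Theorem 1.4 of that paper, in the form that we use.

\begin{theorem}\label{exp}
Let $\varphi$ be an expanding map of a closed manifold $X$, and let
$l\ge1$. Then $\varphi_*$ is invertible on $H_l(X;\RR)$, and
$\varphi_*^{-k}\to0$ as $k\to\infty$.
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{DPWY}. It derives Theorem \ref{exp} from Gromov's polynomial growth
theorem \cite{Gr} and Nomizu's theorem on nilmanifolds \cite{No}. It then
computes the homology of the overlap of the two defining disk bundles and
of their boundaries, using Mayer--Vietoris sequences, Euler classes and
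the Gysin sequence, and ends with obstruction theory and a count of Betti
numbers. We replace all of this by three observations.

\begin{enumerate}
\item The inverse of $\varphi_*$ sends a cycle to the average of its
lifts, and lifts are small. This proves Theorem \ref{exp} (\S\ref{s:exp}).
\item $M$ is covered by two open sets on which all its cohomology classes
of positive degree vanish. So their cup products vanish, and Poincar\'e
duality gives (a) (\S\ref{s:sphere}).
\item The basin of the attractor has a fundamental group that is not
finitely generated. If the repeller had codimension at least three, this
group would be $\pi_1(M)$. This gives (b) (\S\ref{s:type}).
\end{enumerate}
Theorem \ref{three} is proved in \S\ref{s:three}, and the earlier
sections do not depend on it.

The tools are classical. Averaging lifts is the transfer of a finite
covering \cite[\S3.G]{Ha}, and transfer operators on differential forms
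are familiar for expanding maps from Ruelle's work \cite{Ru}; see also
\cite{BB}. The second observation is the cup-length argument of
Lusternik--Schnirelmann theory \cite[Chapter 1]{CLOT}. Direct limits that
fail to be finitely generated are a well-known feature of solenoids; see
\cite{ABS} for a recent use in the cohomology of attractors. The three
lemmas of \S\ref{s:main} are known statements, and we say where each
comes from. We prove them all, and use no result of \cite{DPWY}.

\subsection{Definitions and conventions on DE attractors}

Closed manifolds are connected and of positive dimension, as they
tacitly are in \cite{DPWY}. Homology and cohomology have real
coefficients unless others are shown.

\begin{definition}
A $C^1$ map $\varphi:X\to X$ of a closed Riemannian manifold is
\emph{expanding} if there are $C>0$ and $\lambda>1$ with
\begin{equation}\label{e:exp}
\|D\varphi^k(v)\|\ge C\lambda^k\|v\|\qquad(v\in TX,\ k\ge1).
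\end{equation}
\end{definition}

Such a map is a local diffeomorphism, hence a finite covering. Its number
of sheets $d$ is at least $2$, because a high iterate increases volume
everywhere.

\begin{definition}
Let $f$ be a diffeomorphism of $M$. Let $N\subset M$ be a $q$-disk bundle
$\pi:N\to X$ over a closed $p$-manifold, with $p+q=\dim M$. Suppose that
$f(N)\subset\Int N$, that
\[
\pi\circ f=\varphi\circ\pi\quad\text{on }N
\]
for an expanding map $\varphi$ of $X$, and that $f$ contracts the fibers
by a constant factor. Then $S=\bigcap_{k\ge0}f^k(N)$ is a \emph{DE
attractor of type $(p,q)$}, with \emph{defining bundle} $N$. It is
\emph{oriented} if $X$ is. A \emph{DE repeller} of $f$ is a DE attractor
of $f^{-1}$.
\end{definition}

We identify $X$ with the zero section. The homotopy equivalence $\pi$
identifies $H_*(N)$ with $H_*(X)$, and $(f|N)_*$ with $\varphi_*$. We may
assume that $\partial N$ is bicollared, by decreasing the radius of the
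fibers slightly. For each $k\in\ZZ$ the set $f^k(N)$, with projection
$\pi\circ f^{-k}$, is again a defining bundle of $S$.

DE attractors and repellers are topologically transitive, so two that
meet coincide. A finite union of them is therefore a disjoint union, and
the defining bundles can be chosen pairwise disjoint. The only property
of $\Omega(f)$ that we use is that it contains the limit points of every
forward or backward orbit.

\section{Expanding maps on homology}\label{s:exp}

\begin{proof}[Proof of Theorem \ref{exp}]
We compute homology with $C^1$ singular chains. For a simplex $\sigma$,
let $\tau(\sigma)$ be the average of its $d$ lifts through the covering
$\varphi$. Then $\tau$ is a chain map and
$\varphi_\#\circ\tau=\mathrm{id}$. Since $H_l(X)$ is finite dimensional,
$\varphi_*$ is invertible with inverse $\tau_*$.

The chain $\tau^k(\sigma)$ is the average of the lifts of $\sigma$
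through $\varphi^k$. If $\sigma$ is an $l$-simplex, then by
\eqref{e:exp} each lift has $l$-dimensional volume at most
$(C\lambda^k)^{-l}\vol(\sigma)$. As $l\ge1$, we get
$\int_{\tau^k(z)}\omega\to0$ for every $l$-cycle $z$ and every closed
$l$-form $\omega$. By de Rham's theorem, $\tau_*^k[z]\to0$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

From now on $f$ and $M$ are as in Theorem \ref{main}. The hypothesis is
unchanged when $f$ is replaced by $f^{-1}$, so whatever we prove for
attractors holds for repellers, and conversely.

\subsection{One attractor and one repeller}

The first lemma is noted in \cite[Remark 1.8]{DPWY}; compare \cite{JWZ}.
The second is \cite[Lemma 1]{JNW}, stated there in dimension three, and
we follow the idea of that proof.

\begin{lemma}\label{qtwo}
A DE attractor of type $(p,q)$ has $q\ge2$.
\end{lemma}

\begin{proof}
Since $f$ is injective and $\varphi$ is not, $q\ne0$. Suppose $q=1$. For
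$x\in X$, the interval $\pi^{-1}(x)$ contains the $d^2\ge4$ distinct
points $f^2(y)$ with $y\in\varphi^{-2}(x)$. They move continuously with
$x$ and never collide. So the points $y$ for which $f^2(y)$ is one of the
two outermost form an open and closed subset of $X$. It is neither empty
nor all of $X$, which contradicts connectedness.
\end{proof}

\begin{lemma}\label{pair}
$\Omega(f)$ is the union of one attractor $S_1$ and one repeller $S_2$.
If $N_1,N_2$ are their defining bundles and $E=M\setminus\Int N_2$, then
$E$ is connected and
\begin{equation}\label{e:basin}
M\setminus S_2=\bigcup_{k\ge0}f^{-k}(N_1)=\bigcup_{k\ge0}f^{-k}(E).
\end{equation}
\end{lemma}

\begin{proof}
Take the defining bundles pairwise disjoint, and let $R$ be the union of
the repellers. The forward orbit of any point $x$ accumulates on
$\Omega(f)$, so it visits some defining bundle $N$ infinitely often. If
$N$ belongs to a repeller, then $x\in\bigcap_{k\ge0}f^{-k}(N)\subset R$.
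Hence $M\setminus R$ is the union of the basins
$\bigcup_{k\ge0}f^{-k}(N)$ of the attractors. These are open and pairwise
disjoint.

Let $E$ be the complement of the interiors of the bundles of the
repellers. These bundles have connected boundaries by Lemma \ref{qtwo},
and $M$ is connected, so $E$ is connected and non-empty. The same is then
true of the increasing union $M\setminus R=\bigcup_{k\ge0}f^{-k}(E)$. So
there is exactly one attractor, and by symmetry exactly one repeller.
\end{proof}

In each union in \eqref{e:basin}, every term lies in the interior of the
next. So a compact subset of $M\setminus S_2$ lies in a single term. We
write $X_j$, $\varphi_j$, $d_j$ and $(p_j,q_j)$ for the data of $S_j$.

\subsection{$M$ is a $\QQ$-homology sphere}\label{s:sphere}

The next fact appears in the proof of \cite[Lemma 3.11]{DPWY}.

\begin{lemma}\label{zero}
If $N$ is a defining bundle and $l\ge1$, then the inclusion induces the
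zero map $i_*:H_l(N)\to H_l(M)$. Dually, $H^l(M)\to H^l(N)$ is zero.
\end{lemma}

\begin{proof}
We may assume that $N$ belongs to the attractor, so that
$f_*i_*=i_*\varphi_*$. Let $a\in H_l(N)$ be an integral class. By Theorem
\ref{exp},
\[
f_*^{-k}(i_*a)=i_*(\varphi_*^{-k}a)\longrightarrow0 .
\]
Since $f$ is a diffeomorphism, the left side stays in the image of
$H_l(M;\ZZ)$, which is discrete in $H_l(M)$. So it is zero for large $k$,
and $i_*a=0$. The integral classes span $H_l(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{e:basin}, after replacing $N_1$ by some $f^{-k}(N_1)$ we have
$E\subset\Int N_1$. Then the open sets $U_j=\Int N_j$ cover $M$. Let
$0<l<n$, $a\in H^l(M)$ and $b\in H^{n-l}(M)$. By Lemma \ref{zero}, $a$
comes from $H^l(M,U_1)$ and $b$ comes from $H^{n-l}(M,U_2)$. So
$a\smile b$ comes from
\[
H^n(M,U_1\cup U_2)=H^n(M,M)=0 .
\]
The cup product pairing is non-degenerate by Poincar\'e duality. Hence
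$H^l(M)=0$ for $0<l<n$, and $M$ is a rational homology sphere.
\end{proof}

\subsection{The attractors have type $(n-2,2)$}\label{s:type}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{qtwo} and symmetry, it is enough to exclude $q_2\ge3$. We
compute $G=\pi_1(M\setminus S_2)$ as a direct limit from each of the two
unions in \eqref{e:basin}.

The bundle projections carry the inclusion
$f^{-k}(N_1)\subset f^{-k-1}(N_1)$ to the covering $\varphi_1$. On
fundamental groups it is therefore injective, with image of index
$d_1\ge2$. So $G$ is the union of a strictly increasing sequence of
subgroups, and is not finitely generated.

Suppose $q_2\ge3$. The fiber $S^{q_2-1}$ of $\partial N_2\to X_2$ is then
simply connected, so $\pi_1(\partial N_2)\to\pi_1(N_2)$ is an
isomorphism. By van Kampen's theorem for $M=E\cup N_2$, so is
$\pi_1(E)\to\pi_1(M)$. Applying $f^{-k}$, the same holds for every
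$f^{-k}(E)$. Hence $G\cong\pi_1(M)$, which is finitely generated because
$M$ is closed. This is a contradiction.
\end{proof}

\section{Oriented DE attractors force $n=3$}\label{s:three}

\begin{proof}[Proof of Theorem \ref{three}]
By Theorem \ref{main}, $M$ is a rational homology sphere, and $X_1,X_2$
both have dimension $p=n-2\ge1$. So a $1$-cycle and a $p$-cycle with
disjoint supports have a linking number $\lk$. It depends only on the
homology class of each cycle in the complement of the other, and $f$
preserves it up to the sign $\deg f$.

Take $N_1$ and $N_2$ disjoint, so that $N_1\subset E$. The cycle
$f^{-1}(X_2)$ is homologous to $\pm d_2X_2$ in $\Int N_2$. Hence for
every $1$-cycle $a$ in $E$,
\begin{equation}\label{e:link}
\lk(f(a),X_2)=\pm\lk(a,f^{-1}(X_2))=\pm d_2\lk(a,X_2),
\end{equation}
with signs independent of $a$. Thus the class
$u=\lk(\,\cdot\,,X_2)\in H^1(N_1)=H^1(X_1)$ satisfies
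\[
\varphi_1^*u=\pm d_2\,u .
\]
It is not zero. Indeed, the boundary $m$ of a fiber of $N_2$ has
$\lk(m,X_2)=\pm1$. Its forward images stay in $E$, and
$f^k(m)\subset N_1$ for large $k$ by \eqref{e:basin}. Then
\eqref{e:link} gives $u(f^k(m))=\pm d_2^k$.

Suppose $p\ge2$. By Poincar\'e duality in $X_1$, there is
$v\in H^{p-1}(X_1)$ with $\langle u\smile v,[X_1]\rangle=1$. Put
$v_k=(\varphi_1^*)^{-k}v$. Since $p-1\ge1$, the dual of Theorem \ref{exp}
gives $v_k\to0$. Now $(\varphi_1^*)^k(u\smile v_k)=\pm d_2^k\,u\smile v$,
and $\varphi_1^*$ acts on $H^p(X_1)$ as $\pm d_1$. Therefore
\[
(d_2/d_1)^k=\bigl|\langle u\smile v_k,[X_1]\rangle\bigr|\longrightarrow0,
\]
so $d_2<d_1$. The same argument for $f^{-1}$ gives $d_1<d_2$, which is
absurd. Hence $p=1$ and $n=3$.
\end{proof}

This proof uses the fundamental classes of $X_1$ and $X_2$. We do not
decide whether Theorem \ref{three} holds for non-orientable attractors.

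\begin{thebibliography}{DPWY}
\addcontentsline{toc}{section}{References}
\setlength{\itemsep}{0ex}

\bibitem[ABS]{ABS} N. Averna, H. Barge, J. J. S\'anchez-Gabites,
\emph{Homotopical lower bounds on the entropy of attractors},
arXiv:2612.02210.

\bibitem[BB]{BB} M. Baillif, V. Baladi, \emph{Kneading determinants and
spectra of transfer operators in higher dimensions, the isotropic case},
arXiv:math/0211343.

\bibitem[CLOT]{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e,
\emph{Lusternik--Schnirelmann category}, Math. Surveys Monogr.
\textbf{103}, Amer. Math. Soc., 2003.

\bibitem[DPWY]{DPWY} F. Ding, J. Pan, S. Wang, J. Yao, \emph{Only
rational homology spheres admit $\Omega(f)$ to be union of DE
attractors}, Ergodic Theory Dynam. Systems \textbf{30} (2010). Numbering
follows arXiv:0812.1260.

\bibitem[DWY]{DWY} F. Ding, S. Wang, J. Yao, \emph{On the realizations
of high dimensional solenoids as attractors and as non-wondering sets},
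arXiv:0712.3707.

\bibitem[FW]{FW} J. Franks, R. Williams, \emph{Anomalous Anosov flows},
Lecture Notes in Math. \textbf{819}, Springer, 1980, 158--174.

\bibitem[Gr]{Gr} M. Gromov, \emph{Groups of polynomial growth and
expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ.
Press, 2002.

\bibitem[JNW]{JNW} B. Jiang, Y. Ni, S. Wang, \emph{3-manifolds that admit
knotted solenoids as attractors}, Trans. Amer. Math. Soc. \textbf{356}
(2004), 4371--4382.

\bibitem[JWZ]{JWZ} B. Jiang, S. Wang, H. Zheng, \emph{No embeddings of
solenoids into surfaces}, Proc. Amer. Math. Soc. \textbf{136} (2008),
3697--3700.

\bibitem[No]{No} K. Nomizu, \emph{On the cohomology of compact
homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59}
(1954), 531--538.

\bibitem[Ru]{Ru} D. Ruelle, \emph{Zeta-functions for expanding maps and
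Anosov flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem[Sm]{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull.
Amer. Math. Soc. \textbf{73} (1967), 747--817.

\end{thebibliography}

\end{document}
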